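# A SHORT PROOF OF THE HOMOGENIZATION THEOREM FOR MONOTONE DIRICHLET PROBLEMS IN PERFORATED DOMAINS

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dal Maso and Skrypnik determined the limit of Dirichlet problems in perforated domains for operators which are monotone, but not necessarily strictly monotone. We give a short proof of their theorem, under weaker hypotheses, which uses neither correctors nor pointwise estimates. It rests on one lemma: the limit of a nonnegative div-curl product is the sum of a bulk term and a term produced by the holes, and each of them is nonnegative. We also give a short proof of their Convergence Theorem for the corrector.

## Introduction

Let $\Omega\subset\mathbb R^n$ be a bounded open set and let $\Omega_s$, $s=1,2,\dots$, be open subsets of $\Omega$. This paper concerns the weak limits of solutions of the problems

$$\operatorname{div}a(x,\nabla u)=\operatorname{div}\mathbf f\ \text{ in }\Omega_s,\qquad u=f\ \text{ on }\partial\Omega_s. \tag{0.1}$$

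Under conditions on the capacity of the holes $\Omega\setminus\Omega_s$, Dal Maso and Skrypnik [10, Theorem 1.2] proved that every such limit solves

$$\operatorname{div}a(x,\nabla u)+c(x,f-u)=\operatorname{div}\mathbf f\ \text{ in }\Omega,\qquad u=f\ \text{ on }\partial\Omega, \tag{0.2}$$

where $c(x,q)$ is the limit density of a nonlinear capacity of the holes.

For strongly monotone operators this had been obtained in [9, 15], and compactness results for arbitrary holes are given in [3, 4, 7]. In [10] the operator is only monotone, and we know of no other proof in that generality. There, the potentials of the holes in many small cubes are glued into a corrector, which is controlled by pointwise estimates. Two further families of cut-off functions then turn the corrector into a test function.

Our argument is as follows. Suppose that the fields $\sigma_s\rightharpoonup\sigma$ have a fixed divergence outside the holes, and that the functions $y_s\rightharpoonup y$ equal a fixed function $h$ on the holes. Then $\sigma_s\cdot\nabla y_s$ tends to $\sigma\cdot\nabla y+\mu(h-y)$, where $\mu$ is the extra term in the limit equation for $\sigma$. If the products are nonnegative, a truncation shows that *both summands are nonnegative* (Lemma 2.3).

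We apply this to the monotonicity inequality. When the solutions are compared with affine functions, the first summand identifies the limit flux. When they are compared with the potential of the holes in a single cube, the second summand identifies $\mu$. We let $s\to\infty$ before the cube shrinks, so potentials never have to be glued.

Several ingredients are known. Limits of products with sequences vanishing on the holes go back to Cioranescu and Murat [5] (see also [2]), and are related to the div-curl lemma [13]. The truncation is in the spirit of Boccardo and Murat [1]. Pointwise comparison of the extra terms of two sequences of solutions is used in [3, 4] under strong monotonicity. Differentiation of capacities is used for linear problems in [6], and the last step is Minty's device [12]. Our contribution is Lemma 2.3 and the reduction of the whole theorem to it.

The proof occupies Sections 2–4. The introduction of [10] also singles out its Convergence Theorem (Theorem 1.1 there) as a main result. We do not need that theorem, but we give a short proof of it in Section 5.

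## 1. Statement of the results

Let $1<m<n$ and $m'=m/(m-1)$. We write $|E|$ for Lebesgue measure and $K(x,r)=x+[-r,r]^n$. Functions in $\mathring W^1_m(U)$ are extended by zero outside $U$.

**Condition A.** *The map $a:\mathbb R^n\times\mathbb R^n\to\mathbb R^n$ is measurable in $x$ and continuous in $p$. For some $\nu_1,\nu_2>0$ and all $x,p,p'$,*

$$a(x,p)\cdot p\ge\nu_1|p|^m,\qquad |a(x,p)|\le\nu_2(1+|p|)^{m-1}, \tag{1.1}$$

$$\big(a(x,p)-a(x,p')\big)\cdot(p-p')\ge0. \tag{1.2}$$

By continuity, the first inequality gives $a(x,0)=0$.

Fix $f\in W^1_m(\mathbb R^n)$ and a vector field $\mathbf f\in L_{m'}(\mathbb R^n)$. A solution of (0.1) is a function $u_s\in f+\mathring W^1_m(\Omega_s)$ such that

$$\int_\Omega\big(a(x,\nabla u_s)-\mathbf f\big)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in\mathring W^1_m(\Omega_s). \tag{1.3}$$

For a compact set $F$, let $C_m(F)$ be the infimum of $\int|\nabla\varphi|^m dx$ over all $\varphi\in C_0^\infty(\mathbb R^n)$ equal to $1$ on $F$.

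**Condition B.** *For some $A>0$ and some positive numbers $r_s\to0$,*

$$C_m(K(x,r)\setminus\Omega_s)\le Ar^n\qquad\text{whenever } r\ge r_s\text{ and }K(x,r+r_s)\subset\Omega .$$

Fix a bounded open set $\Omega_0\supset\overline\Omega$ and a function $\psi\in C_0^\infty(\Omega_0)$ equal to $1$ on $\overline\Omega$. Given a compact set $F\subset\Omega$ and $q\in\mathbb R$, the potential $v=v(\cdot,F,q)$ is a function in $q\psi+\mathring W^1_m(\Omega_0\setminus F)$ with

$$\int_{\Omega_0}a(x,\nabla v)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in\mathring W^1_m(\Omega_0\setminus F). \tag{1.4}$$

Such a function exists by the theory of monotone operators (see [8]). The maximal one is chosen in [10], but any fixed choice will do here. For $q\ne0$ put

$$C_A(F,q)=\frac1q\int_\Omega a(x,\nabla v)\cdot\nabla v\,dx. \tag{1.5}$$

This is the definition in [10]. Our proof is unchanged if the integral is taken over $\Omega_0$.

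**Condition C.** *There is a function $c:\Omega\times\mathbb R\to\mathbb R$ such that, for almost every $x\in\Omega$, the function $c(x,\cdot)$ is continuous and*

$$\lim_{r\to0}\ \limsup_{s\to\infty}\left|\frac{C_A(K(x,r)\setminus\Omega_s,q)}{|K(x,r)|}-c(x,q)\right|=0\qquad\text{for every }q\neq0 .$$

**Theorem 1.1.** *Let Conditions A, B and C hold, and let solutions $u_s$ of (0.1) converge weakly in $W^1_m(\Omega)$ to $u_0$. Then $u_0$ solves (0.2). That is, $u_0-f\in\mathring W^1_m(\Omega)$, $c(x,f-u_0)\in L_{m'}(\Omega)$, and*

$$\int_\Omega\big(a(x,\nabla u_0)-\mathbf f\big)\cdot\nabla\varphi\,dx=\int_\Omega c(x,f-u_0)\,\varphi\,dx\qquad\text{for all }\varphi\in\mathring W^1_m(\Omega).$$

**Remark 1.2.** This contains Theorem 1.2 of [10]. Conditions A.1 and A.2 of that paper require $m\ge2$ and a local Lipschitz estimate in $p$, and they imply Condition A. Condition B is the same. Condition C of [10] asks in addition that $c$ be jointly continuous and that the limits exist uniformly. The variants in Remarks 1.3 and 1.4 of [10] are covered too, the latter with $c(x,q)=c(x)|q|^{q_*}q$, where $q_*=m-2$.

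The second result concerns the corrector of [10] associated with a sequence $q_s\in L_m(\Omega)$. We denote it by $R_s$ and recall its definition in (5.1).

**Theorem 1.3 (Convergence Theorem).** *Let Conditions A and B hold, and let $q_s$ be bounded in $L_m(\Omega)$. If $z_s\in\mathring W^1_m(\Omega_s)$ and $z_s\rightharpoonup0$ in $W^1_m(\Omega)$, then*

$$\lim_{s\to\infty}\int_\Omega a(x,\nabla R_s)\cdot\nabla z_s\,dx=0 .$$

In [10] the sequence $q_s$ is assumed to converge strongly.

## 2. Test functions and limits of products

Conditions A and B are assumed from now on. The letter $C$ denotes constants depending only on $n,m,\nu_1,\nu_2,A$, and $\|\cdot\|_{p,E}$ is the norm of $L_p(E)$. We omit $E$ when it is $\mathbb R^n$.

Sobolev functions are identified with their quasicontinuous representatives, and "q.e." means outside a set of $m$-capacity zero. We use the following standard fact [11, Theorem 4.5]: for an open set $U$, a function of $W^1_m(\mathbb R^n)$ belongs to $\mathring W^1_m(U)$ if and only if it vanishes q.e. outside $U$. In particular $u_s=f$ q.e. outside $\Omega_s$, and $v(\cdot,F,q)=q$ q.e. on $F$.

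The Hölder and Sobolev inequalities give

$$\|z\|_{m,K(x,r)}\le Cr\|\nabla z\|_m\qquad\text{for }z\in W^1_m(\mathbb R^n). \tag{2.1}$$

Suppose that $r\ge r_s$ and $K(x,2r)\subset\Omega$. Multiply an almost optimal function for $C_m(K(x,r)\setminus\Omega_s)$ by a cut-off function with gradient at most $C/r$. By Condition B and (2.1) we obtain a smooth function $\chi$ with

$$\operatorname{supp}\chi\subset K(x,2r),\qquad\chi=1\text{ on }K(x,r)\setminus\Omega_s,\qquad\|\nabla\chi\|_m\le Cr^{n/m}. \tag{2.2}$$

**Lemma 2.1.** *Let $\varphi\in C_0^\infty(\Omega)$. For large $s$ there are smooth functions $\varphi_s$, supported in $\operatorname{supp}\varphi$ and equal to $\varphi$ on $\Omega\setminus\Omega_s$, such that*

$$\varphi_s\rightharpoonup0\ \text{ in }W^1_m(\Omega),\qquad\limsup_{s\to\infty}\|\nabla\varphi_s\|_m\le C\|\varphi\|_m .$$

**Proof.** Take a smooth partition of unity $\eta_\alpha$, $\alpha\in\mathbb Z^n$, with $\eta_\alpha$ supported in $Q_\alpha=K(r_s\alpha,r_s)$, $0\le\eta_\alpha\le1$ and $|\nabla\eta_\alpha|\le C/r_s$. Keep only the indices for which $Q_\alpha$ meets $\operatorname{supp}\varphi$. For large $s$, each of these cubes has a function $\chi_\alpha$ as in (2.2). By (2.1),

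$$\|\eta_\alpha\chi_\alpha\|_m^m\le Cr_s^{n+m},\qquad\|\nabla(\eta_\alpha\chi_\alpha)\|_m^m\le Cr_s^n .$$

The function $\theta_s=\sum_\alpha\eta_\alpha\chi_\alpha$ equals $1$ on $\operatorname{supp}\varphi\setminus\Omega_s$. No point lies in more than $3^n$ of the cubes, so

$$\|\theta_s\|_m^m\le C|\Omega|\,r_s^m,\qquad\|\varphi\nabla\theta_s\|_m^m\le C\sum_\alpha r_s^n\max_{Q_\alpha}|\varphi|^m .$$

The last sum tends to $\|\varphi\|_m^m$. Hence $\varphi_s=\varphi\theta_s$ has the required properties. ∎

Let $D\subset\Omega$ be open and let $g\in L_{m'}(D)$ be a vector field. We call a sequence of vector fields $\sigma_s$ *admissible in $D$ with datum $g$* if it converges weakly in $L_{m'}(D)$ and

$$\int_D(\sigma_s-g)\cdot\nabla\varphi\,dx=0\qquad\text{for all }\varphi\in\mathring W^1_m(D\cap\Omega_s). \tag{2.3}$$

**Lemma 2.2.** *If $\sigma_s\rightharpoonup\sigma$ is admissible in $D$ with datum $g$, there is a unique $\mu\in L_{m'}(D)$ such that*

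$$\int_D(\sigma-g)\cdot\nabla\varphi\,dx=\int_D\mu\varphi\,dx\qquad\text{for all }\varphi\in\mathring W^1_m(D). \tag{2.4}$$

*Moreover $\|\mu\|_{m',D}\le C\limsup_s\|\sigma_s\|_{m',D}$.*

**Proof.** Let $\varphi\in C_0^\infty(D)$ and take $\varphi_s$ from Lemma 2.1. Use $\varphi-\varphi_s$ in (2.3). Since $\int g\cdot\nabla\varphi_s\,dx\to0$, we get

$$\Big|\int_D(\sigma-g)\cdot\nabla\varphi\,dx\Big|=\lim_{s\to\infty}\Big|\int_D\sigma_s\cdot\nabla\varphi_s\,dx\Big|\le C\limsup_{s\to\infty}\|\sigma_s\|_{m',D}\,\|\varphi\|_m .$$

The Riesz representation theorem and approximation give the result. ∎

We call $\mu$ the *density* of the sequence $\sigma_s$. By (2.4), densities are compatible with differences of sequences and with restriction to open subsets.

**Lemma 2.3.** *Let $\sigma_s\rightharpoonup\sigma$ be admissible in $D$, with datum $g$ and density $\mu$. Let $y_s\rightharpoonup y$ in $W^1_m(D)$ and let $h\in W^1_m(D)$. Suppose that*

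$$y_s=h\ \text{ q.e. on }D\setminus\Omega_s,\qquad\sigma_s\cdot\nabla y_s\ge0\ \text{ a.e. in }D .$$

*Then*

$$\sigma\cdot\nabla y\ge0\quad\text{and}\quad\mu\,(h-y)\ge0\qquad\text{a.e. in }D, \tag{2.5}$$

$$\int_D\mu\,(h-y)\,dx\le\liminf_{s\to\infty}\int_D\sigma_s\cdot\nabla y_s\,dx. \tag{2.6}$$

**Proof.** Let $T\in C^1(\mathbb R)$ satisfy $T(0)=0$ and $0\le T'\le1$, and let $\varphi\in C_0^\infty(D)$ be nonnegative. Put $t_s=T(y_s-y)$ and $t=T(h-y)$. The function $\varphi(t_s-t)$ vanishes q.e. outside $D\cap\Omega_s$. Hence (2.3) and (2.4) give

$$\int_D(\sigma_s-g)\cdot\nabla(\varphi t_s)\,dx=\int_D(\sigma_s-g)\cdot\nabla(\varphi t)\,dx\ \longrightarrow\ \int_D\mu\varphi t\,dx .$$

The left-hand side equals

$$\int_D\varphi\,T'(y_s-y)\,\sigma_s\cdot(\nabla y_s-\nabla y)\,dx+\int_Dt_s\,\sigma_s\cdot\nabla\varphi\,dx-\int_Dg\cdot\nabla(\varphi t_s)\,dx .$$

By Rellich's theorem $y_s\to y$ in $L_m$ on $\operatorname{supp}\varphi$, and so $t_s\to0$ in $L_m$ there. As $t_s$ is bounded in $W^1_m(D)$, we also have $\nabla(\varphi t_s)\rightharpoonup0$ in $L_m$. Thus the last two integrals tend to zero. By dominated convergence, $\varphi T'(y_s-y)\nabla y\to\varphi T'(0)\nabla y$ strongly in $L_m$. Therefore

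$$\lim_{s\to\infty}\int_D\varphi\,T'(y_s-y)\,\sigma_s\cdot\nabla y_s\,dx=\int_D\varphi\,\big[T'(0)\,\sigma\cdot\nabla y+\mu\,T(h-y)\big]dx. \tag{2.7}$$

The left-hand side is nonnegative and $\varphi\ge0$ is arbitrary, so

$$T'(0)\,\sigma\cdot\nabla y+\mu\,T(h-y)\ge0\qquad\text{a.e. in }D .$$

Take $T(\xi)=k^{-1}\arctan k\xi$ and let $k\to\infty$ through the integers. This gives $\sigma\cdot\nabla y\ge0$. The choice $T(\xi)=\xi-k^{-1}\arctan k\xi$ gives $\mu(h-y)\ge0$ in the same way.

Finally, take $T(\xi)=\xi$ in (2.7), let $\varphi$ increase to $1$ in $D$, and use $\sigma\cdot\nabla y\ge0$. This proves (2.6). ∎

## 3. Estimates for the potentials

Throughout this section $K=K(x_0,r)$ and $\tilde K=K(x_0,2r)\subset\Omega$.

**Lemma 3.1.** *Let $r\ge r_s$ and let $F\subset K\setminus\Omega_s$ be compact. Put $v=v(\cdot,F,q)$ and $\tau=a(x,\nabla v)$. The number $M=\int\tau\cdot\nabla\zeta\,dx$ is the same for all $\zeta\in C_0^\infty(\Omega_0)$ equal to $1$ on $F$, and*

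$$\int_{\Omega_0}\tau\cdot\nabla v\,dx=qM. \tag{3.1}$$

*With $b=1+|q|$ we have*

$$\|\nabla v\|_m\le Cb\,r^{n/m},\qquad\|\tau\|_{m',\tilde K}\le Cb^{m-1}r^{n/m'},\qquad|M|\le Cb^{m-1}r^n. \tag{3.2}$$

**Proof.** The difference of two such functions $\zeta$ is a test function in (1.4), and so is $v-q\zeta$. This proves the first two assertions.

Put $X=r^{-n/m}\|\nabla v\|_m$. By (1.1), $\|\tau\|_{m',\tilde K}\le C(1+X^{m-1})r^{n/m'}$. Taking for $\zeta$ the function in (2.2), we get $|M|\le C(1+X^{m-1})r^n$. Now (1.1) and (3.1) give $\nu_1X^m\le C|q|(1+X^{m-1})$. Hence $X\le Cb$, and (3.2) follows. ∎

In the next lemma and in Section 4, $C_q$ denotes constants which may also depend on $q$, but not on $r$.

**Lemma 3.2.** *Let $q\ne0$, $v_s=v(\cdot,K\setminus\Omega_s,q)$ and $\tau_s=a(x,\nabla v_s)$. Every subsequence has a further subsequence along which $v_s\rightharpoonup v$ in $\mathring W^1_m(\Omega_0)$ and $\tau_s$ is admissible in $\operatorname{int}\tilde K$ with datum $0$. Its density $\kappa$ and the limit $v$ satisfy*

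$$\|v\|_{m,K}\le C_q\,r^{1+n/m},\qquad\|\kappa\|_{m',K}\le C_q\,r^{n/m'}, \tag{3.3}$$

*and along this subsequence*

$$\limsup_{s\to\infty}\Big|C_A(K\setminus\Omega_s,q)-\int_K\kappa\,dx\Big|\le C_q\,r^{n+1}. \tag{3.4}$$

**Proof.** The subsequence exists by (3.2), and it is admissible by (1.4). The estimates (3.3) follow from (3.2), (2.1) and Lemma 2.2.

By (1.4), $\operatorname{div}\tau_s=0$ outside $K$, so $\kappa=0$ a.e. in $\tilde K\setminus K$. Fix $\zeta\in C_0^\infty(\operatorname{int}\tilde K)$ equal to $1$ on $K$. By (3.1) and (2.4),

$$\int_{\Omega_0}\tau_s\cdot\nabla v_s\,dx=q\int\tau_s\cdot\nabla\zeta\,dx\ \longrightarrow\ q\int_K\kappa\,dx .$$

Since $\tau_s\cdot\nabla v_s\ge0$, Lemma 2.3 applies in $\operatorname{int}K$ with $y_s=v_s$ and $h=q$. It gives

$$\liminf_{s\to\infty}\int_K\tau_s\cdot\nabla v_s\,dx\ge q\int_K\kappa\,dx-\int_K\kappa v\,dx .$$

The number $qC_A(K\setminus\Omega_s,q)$ lies between the integrals of $\tau_s\cdot\nabla v_s$ over $K$ and over $\Omega_0$. By (3.3), $|\int_K\kappa v\,dx|\le C_qr^{n+1}$. This proves (3.4). ∎

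## 4. Identification of the limit boundary value problem

**Proof of Theorem 1.1.** The space $\mathring W^1_m(\Omega)$ is weakly closed, so it contains $w=f-u_0$. By (1.1) we may pass to a subsequence along which $\sigma_s=a(x,\nabla u_s)\rightharpoonup\sigma$ in $L_{m'}(\Omega)$. By (1.3) this sequence is admissible in $\Omega$ with datum $\mathbf f$. Let $\mu\in L_{m'}(\Omega)$ be its density. In view of (2.4), it suffices to show that

$$\sigma=a(x,\nabla u_0)\quad\text{and}\quad\mu=c(x,w)\qquad\text{a.e. in }\Omega .$$

*The flux.* Let $p\in\mathbb Q^n$. The sequence $\sigma_s-a(x,p)$ is admissible with datum $\mathbf f-a(x,p)$. By (1.2), Lemma 2.3 applies to it with $y_s=u_s-p\cdot x$ and $h=f-p\cdot x$. The first inequality in (2.5) reads

$$\big(\sigma-a(x,p)\big)\cdot(\nabla u_0-p)\ge0\qquad\text{a.e. in }\Omega .$$

For almost every $x$ this holds for all rational $p$, and by continuity for all $p\in\mathbb R^n$. Take $p=\nabla u_0(x)-te$ with $e\in\mathbb R^n$ and $t>0$, divide by $t$, and let $t\to0$. Since $e$ is arbitrary, $\sigma=a(x,\nabla u_0)$.

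*The density.* By Lebesgue's differentiation theorem, almost every $x_0\in\Omega$ is a point at which Condition C holds and

$$\lim_{r\to0}\ r^{-n}\int_{K(x_0,r)}\big(|\mu-\mu(x_0)|^{m'}+|w-w(x_0)|^m\big)dx=0. \tag{4.1}$$

Fix such a point and a number $q\neq0$. For small $r$ put $K=K(x_0,r)$, and take $v_s,\tau_s,v,\kappa$ from Lemma 3.2. The further subsequence depends on $r$ and $q$, but $\mu$ and $w$ do not.

In $\operatorname{int}K$ the sequence $\sigma_s-\tau_s$ is admissible, with datum $\mathbf f$ and density $\mu-\kappa$. By (1.2), Lemma 2.3 applies to it with $y_s=u_s-v_s$ and $h=f-q$. The second inequality in (2.5) reads

$$(\mu-\kappa)(w-q+v)\ge0\qquad\text{a.e. in }K .$$

Averaging over $K$ and using Hölder's inequality, we obtain

$$\big(w(x_0)-q\big)\,\frac1{|K|}\int_K(\mu-\kappa)\,dx\ \ge\ -\frac1{|K|}\,\|\mu-\kappa\|_{m',K}\,\|w-w(x_0)+v\|_{m,K}.$$

Let $r\to0$. By (3.3) and (4.1), the first norm is $O(r^{n/m'})$ and the second is $o(r^{n/m})$, so the right-hand side tends to zero. The mean of $\mu$ over $K$ tends to $\mu(x_0)$. The mean of $\kappa$ tends to $c(x_0,q)$, by (3.4) and Condition C. Hence

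$$\big(w(x_0)-q\big)\big(\mu(x_0)-c(x_0,q)\big)\ge0\qquad\text{for every }q\ne0 .$$

Let $q$ tend to $w(x_0)$ from below and from above. The continuity of $c(x_0,\cdot)$ gives $\mu(x_0)=c(x_0,w(x_0))$. ∎

## 5. Proof of the Convergence Theorem

We first recall the corrector of [10]. Let $\rho_s\ge r_s$ tend to zero. For large $s$ put

$$\varepsilon_s=\frac1{\ln(1/\rho_s)},\qquad\lambda_s=\lfloor\ln(1/\rho_s)\rfloor^{2m},\qquad h_s=\lambda_s\rho_s .$$

We drop the index $s$ from the following objects. Let $x_\alpha=2h_s\alpha$, where $\alpha$ runs over the elements of $\mathbb Z^n$ for which $\tilde K_\alpha=K(x_\alpha,2h_s)\subset\Omega$. Let $q_\alpha$ be the mean of $q_s$ over $K_\alpha=K(x_\alpha,h_s)$, and put

$$F_\alpha=K(x_\alpha,h_s-2\rho_s)\setminus\Omega_s,\qquad v_\alpha=v(\cdot,F_\alpha,q_\alpha),\qquad\delta_\alpha=\varepsilon_s\max\{1,|q_\alpha|\}.$$

Set $w_\alpha=v_\alpha$ if $|q_\alpha|>2\varepsilon_s$, and $w_\alpha=v(\cdot,F_\alpha,2\varepsilon_s)$ otherwise. The corrector is

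$$R_s=\sum_\alpha v_\alpha\varphi_\alpha,\qquad\varphi_\alpha=\min\big\{(2|w_\alpha|/\delta_\alpha-1)_+,\,1\big\}. \tag{5.1}$$

With $b_\alpha=1+|q_\alpha|$ we have $\delta_\alpha\le\varepsilon_sb_\alpha\le2\delta_\alpha$. By Jensen's inequality, $\sum_\alpha b_\alpha^mh_s^n$ is bounded. Lemma 3.1, with $r=h_s$, applies to $v_\alpha$ and $w_\alpha$.

**Lemma 5.1.** *For large $s$, every $\varphi_\alpha$ vanishes outside $K_\alpha$.*

**Proof.** We use the classical local boundedness theorem [14, Theorem 1]. It states that, under (1.1), a weak solution $v\in W^1_m(B(x,2\rho))$ of $\operatorname{div}a(x,\nabla v)=0$ in the ball $B(x,2\rho)$ satisfies

$$\|v\|_{\infty,B(x,\rho)}\le C\big(\rho^{-n/m}\|v\|_{m,B(x,2\rho)}+\rho\big).$$

Apply it to $w_\alpha$ with $x\in\partial K_\alpha$ and $\rho=\rho_s$. By (2.1) and (3.2), $|w_\alpha|\le Cb_\alpha\lambda_s^{n/m}\rho_s$ near $\partial K_\alpha$. Since $\lambda_s^{n/m}\rho_s/\varepsilon_s\to0$, this bound is at most $\delta_\alpha/2$ for large $s$, uniformly in $\alpha$.

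The functions equal to $(\pm w_\alpha-\delta_\alpha/2)_+$ outside $K_\alpha$ and to $0$ in $K_\alpha$ are therefore test functions in (1.4). By (1.1) they vanish. ∎

**Proof of Theorem 1.3.** In the setting of Lemma 3.1, testing (1.4) with $(\pm v-|q|)_+$ gives $|v|\le|q|$. Let $T_\delta$ be the truncation at the levels $\pm\delta$. Testing with $T_\delta(v)-T_\delta(q)\zeta$ gives

$$\nu_1\int_{\{|v|\le\delta\}}|\nabla v|^mdx\le\delta|M|. \tag{5.2}$$

Put $E_\alpha=\{x\in\tilde K_\alpha:|v_\alpha|\le2\delta_\alpha\}$. If $|q_\alpha|\le2\varepsilon_s$, then $E_\alpha=\tilde K_\alpha$ up to a null set. In all cases $\nabla(v_\alpha\varphi_\alpha)=\nabla v_\alpha$ a.e. in $\tilde K_\alpha\setminus E_\alpha$. On $E_\alpha$ we have $|w_\alpha|\le2\delta_\alpha$ and $|\nabla(v_\alpha\varphi_\alpha)|\le|\nabla v_\alpha|+4|\nabla w_\alpha|$. Hence, by (5.2) and (3.2),

$$\sum_\alpha\int_{E_\alpha}\big(|\nabla(v_\alpha\varphi_\alpha)|^m+|\nabla v_\alpha|^m\big)dx\le C\varepsilon_s\sum_\alpha b_\alpha^mh_s^n\longrightarrow0. \tag{5.3}$$

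Take $\eta_\alpha\in C_0^\infty(\operatorname{int}\tilde K_\alpha)$ equal to $1$ on $K_\alpha$, with $0\le\eta_\alpha\le1$ and $|\nabla\eta_\alpha|\le C/h_s$. Let $\bar z_\alpha$ be the mean of $z_s$ over $\tilde K_\alpha$, and put $Z_\alpha=\eta_\alpha(z_s-\bar z_\alpha)$. No point lies in more than $3^n$ of the cubes $\tilde K_\alpha$, so Poincaré's inequality gives

$$\sum_\alpha\|\nabla Z_\alpha\|_m^m\le C\|\nabla z_s\|_m^m. \tag{5.4}$$

Since $\eta_\alpha z_s$ is a test function for $v_\alpha$, we have $\int a(x,\nabla v_\alpha)\cdot\nabla Z_\alpha\,dx=-\bar z_\alpha M_\alpha$, where $M_\alpha$ is the number $M$ of Lemma 3.1 for $v_\alpha$. Also $\nabla Z_\alpha=\nabla z_s$ on $K_\alpha$. Using Lemma 5.1 and $a(x,0)=0$, we obtain

$$\begin{aligned}\int_\Omega a(x,\nabla R_s)\cdot\nabla z_s\,dx&=\sum_\alpha\int_{\tilde K_\alpha}a\big(x,\nabla(v_\alpha\varphi_\alpha)\big)\cdot\nabla Z_\alpha\,dx\\&=-\sum_\alpha\bar z_\alpha M_\alpha+\sum_\alpha\int_{E_\alpha}\big[a\big(x,\nabla(v_\alpha\varphi_\alpha)\big)-a(x,\nabla v_\alpha)\big]\cdot\nabla Z_\alpha\,dx .\end{aligned}$$

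By (3.2) and Hölder's inequality, the first sum in the last line is bounded in absolute value by

$$C\Big(\sum_\alpha b_\alpha^mh_s^n\Big)^{1/m'}\|z_s\|_m ,$$

which tends to zero by Rellich's theorem.

For the second sum, let $t>0$ and $\omega_t(x)=\sup_{|p|\le t}|a(x,p)|$. By (1.1), $|a(x,p)|\le\omega_t(x)+C_t|p|^{m-1}$ with a constant $C_t$ depending on $t$. By (5.3), (5.4) and Hölder's inequality, the upper limit of the absolute value of the second sum is at most $C\|\omega_t\|_{m',\Omega}\sup_s\|\nabla z_s\|_m$. As $t\to0$, this tends to zero by dominated convergence. ∎
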